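\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Roth's theorem in $\Z_4^n$ and an LYM inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subset of $\Z_4^n$ with no proper three-term arithmetic progression has at most $13\kappa^n/n$ elements, where $\kappa=3.6107\dots$. This improves the bound $\kappa^n$ of Croot, Lev and Pach by a factor of order $n$.
\end{abstract}

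\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. We call $(x,y,z)\in G^3$ a three-term arithmetic progression if $x+z=2y$. It is \emph{proper} if $x$, $y$ and $z$ are distinct, which happens exactly when $x\neq z$, and a subset of $G$ is \emph{progression-free} if it contains no proper progression.

Roth's theorem \cite{Roth} on progression-free sets of integers was carried over to groups of odd order by Meshulam \cite{Mes} and to groups of even order by Lev \cite{Lev}. For $\Z_4^n$ Lev's result gives the bound $O(4^n/n)$, and Sanders \cite{San} improved on this by studying the way in which a set meets the cosets of $\{0,2\}^n$.
\begin{theorem}[Sanders]
Suppose that $n \geq 2$ and $A\subset \Z_4^n$ is progression-free. Then, for an absolute constant $c>0$,
\begin{equation*}
|A|=O(4^n/(n\log^{c}n)).
\end{equation*}
\end{theorem}
All of these arguments are Fourier analytic. Croot, Lev and Pach \cite{CLP} used polynomials instead and obtained an exponential saving. To state it\footnote{In \cite{CLP} the base is written as $4^\gamma$, where $\gamma\approx 0.926$ is defined by maximising a sum of two entropies. It is the same number; the form used here may be found in \cite[\S4]{PP}.} we put
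\begin{equation*}
\kappa:=\min_{y>0}{\frac{1+y+y^2+y^3}{y}}=3.6107\dots.
\end{equation*}
\begin{theorem}[Croot-Lev-Pach]\label{thm.clp}
Suppose that $A\subset \Z_4^n$ is progression-free. Then
\begin{equation*}
|A|\leq \kappa^n.
\end{equation*}
\end{theorem}
As far as we know this is the best bound in the literature; see the survey \cite{CLPsurvey}. Polynomial factors have been saved in some neighbouring results: Jiang \cite{Jia} gained $\sqrt{n}$ in the cap set bound of Ellenberg and Gijswijt \cite{EG}, and Ahmadi and Norouzi \cite{AN} gained $n^{1/3}$ in the Naslund-Sawin bound for sunflower-free families. A factor of $\sqrt{n}$ can also be gained in Theorem \ref{thm.clp}, just by estimating binomial coefficients more carefully in its proof. Our main result goes beyond what that argument can give.
\begin{theorem}\label{thm.main}
Suppose that $n\geq 1$ and $A\subset \Z_4^n$ is progression-free. Then
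\begin{equation*}
|A|\leq 13\kappa^n/n.
\end{equation*}
\end{theorem}
We stress that the gain is polynomial: we have not been able to reduce the base $\kappa$. The new ingredient is an inequality of Lubell-Yamamoto-Meshalkin (LYM) type for the degrees of the polynomials which separate one point of a subset of $\F_2^n$ from the others.

In one natural case this inequality gives the right order of magnitude. By a \emph{fibre} of $A\subset \Z_4^n$ we mean a non-empty intersection of $A$ with a coset of $\{0,2\}^n$. Elsholtz observed (see \cite{San,EP}) that the sets
\begin{equation}\label{eqn.example}
\{x\in\{0,1,2\}^n: x \textrm{ has exactly $i$ coordinates equal to }1\},
\end{equation}
which come from work of Koml\'os and Chv\'atal on Moser's cube problem, are progression-free in $\Z_4^n$. They have size $\binom{n}{i}2^{n-i}$, and their fibres are cosets of subgroups. Elsholtz and Pach \cite{EP} proved that a progression-free set with fibres of this kind has at most $3^n$ elements. We show that the largest of the sets (\ref{eqn.example}) is within a factor of $2$ of the truth.
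\begin{theorem}\label{thm.cosets}
Suppose that $A\subset \Z_4^n$ is progression-free and each fibre of $A$ is a coset of a subgroup. Then
\begin{equation*}
|A|<2\max_{0\leq i\leq n}{\binom{n}{i}2^{n-i}}=O(3^n/\sqrt{n}).
\end{equation*}
\end{theorem}
With the help of the polynomial Fre{\u\i}man-Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT} we can retain the base $3$ under a much weaker hypothesis.
\begin{theorem}\label{thm.doubling}
Suppose that $A\subset \Z_4^n$ is progression-free, $K\geq 1$, and $|B+B|\leq K|B|$ for each fibre $B$ of $A$. Then
\begin{equation*}
|A|\leq 3^n\exp(O(\sqrt{n\log 2K})).
\end{equation*}
\end{theorem}

The facts we need about polynomials are collected in \S\ref{sec.poly}. In \S\ref{sec.alg} we state the LYM inequality and an exact form of our bound, from which we deduce Theorem \ref{thm.main}, and in \S\ref{sec.out} we explain where the gain over \cite{CLP} comes from. The exact bound is proved in \S\S\ref{sec.families}--\ref{sec.end}, and Theorems \ref{thm.cosets} and \ref{thm.doubling} in \S\ref{sec.structured}. The limits of the method are discussed in \S\ref{sec.remarks}.

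\section{Polynomials}\label{sec.poly}

Throughout, $H$ is a vector space of dimension $n$ over $\F_2$, which we identify with $\F_2^n$. For $I\subset[n]:=\{1,\dots,n\}$ we write $x^I:=\prod_{i\in I}{x_i}$. These monomials form a basis for the functions $H\rightarrow\F_2$, and the \emph{degree} of a function is the largest size of a set $I$ appearing in its expansion; the zero function has degree $-\infty$. Degree is unchanged by translations and by changes of basis in $H$.

We write $\cP_r$ for the space of functions of degree at most $r$. Its dimension is
\begin{equation*}
M_n(r):=\sum_{0\leq i\leq r}{\binom{n}{i}},
\end{equation*}
which is $0$ when $r<0$. For $X\subset H$ the space of restrictions to $X$ of elements of $\cP_r$ is denoted $\cP_r|_X$.

Given $f,g:H\rightarrow\F_2$ we put
\begin{equation*}
\langle f,g\rangle:=\sum_{x\in H}{f(x)g(x)} \textrm{ and } (f\ast g)(z):=\sum_{x\in H}{f(x)g(z+x)}.
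\end{equation*}
Both sums are taken in $\F_2$. We use the following half of the duality of Reed-Muller codes.
\begin{lemma}\label{lem.dual}
Suppose that $r$ is an integer and $f:H\rightarrow\F_2$ has $\langle f,x^I\rangle=0$ whenever $|I|\leq r$. Then $\deg f\leq n-r-1$.
\end{lemma}
\begin{proof}
We may assume that $f\neq 0$; let $x^I$ be one of its monomials of largest degree. The monomial $x^J$ takes the value $1$ at $2^{n-|J|}$ points, and this number is odd only for $J=[n]$. Hence $\langle f,x^{[n]\setminus I}\rangle$ is the parity of the number of monomials $x^J$ of $f$ with $J\supset I$. There is exactly one of these, so the hypothesis forces $n-|I|\geq r+1$.
\end{proof}
We also need a standard estimate for $M_n(r)$, in a form which keeps the factor $n^{-1/2}$.
\begin{lemma}\label{lem.binom}
Suppose that $n\geq 1$, $r$ is an integer and $y\in(0,1)$. Then
\begin{equation*}
M_n(r)\leq \sqrt{\frac{\pi}{8ny}}\cdot\frac{(1+y)^{n+1}}{(1-y)y^{r}}.
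\end{equation*}
\end{lemma}
\begin{proof}
For $|\theta|\leq 1/2$ we have $|\sin\pi\theta|\geq 2|\theta|$, whence
\begin{equation*}
|1+ye^{2\pi i\theta}|^2=(1+y)^2-4y\sin^2\pi\theta\leq(1+y)^2\exp(-16y\theta^2/(1+y)^2).
\end{equation*}
Now $\binom{n}{j}y^j$ is a Fourier coefficient of $(1+ye^{2\pi i\theta})^n$, so
\begin{equation*}
\binom{n}{j}y^j\leq(1+y)^n\int_{\R}{\exp(-8ny\theta^2/(1+y)^2)d\theta}=\sqrt{\frac{\pi}{8ny}}(1+y)^{n+1}.
\end{equation*}
Divide by $y^j$ and sum over $j\leq r$, using $\sum_{j\leq r}{y^{-j}}=y^{-r}/(1-y)$.
\end{proof}

\section{Separators and algebraic statement of results}\label{sec.alg}

Suppose that $S\subset H$ and $h\in S$. A \emph{separator} for $h$ in $S$ is a function $H\rightarrow\F_2$ which is $1$ at $h$ and $0$ on $S\setminus\{h\}$, and we write $d_S(h)$ for the least degree of such a function. Thus $0\leq d_S(h)\leq n$. This is the usual notion of the degree of a point in a finite set; see, for example, \cite{GKR}.

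Separators for distinct points are linearly independent, and so
\begin{equation}\label{eqn.trivial}
|\{h\in S:d_S(h)\leq k\}|\leq M_n(k) \textrm{ for all } k.
\end{equation}
We shall show that these inequalities cannot be close to equality for many values of $k$ at once.
\begin{theorem}\label{thm.lym}
Suppose that $S\subset H$. Then
\begin{equation*}
\sum_{h\in S}{\frac{1}{M_n(d_S(h))}}\leq 1.
\end{equation*}
\end{theorem}
This stands to (\ref{eqn.trivial}) as the LYM inequality for antichains \cite{Lub} stands to the trivial bound on the number of sets of each size.

For $0\leq k\leq n$ we put
\begin{equation*}
W_n(k):=M_n\left(\left\lfloor\frac{n-k}{2}\right\rfloor\right)+M_n\left(\left\lfloor\frac{n-k-1}{2}\right\rfloor\right),
\end{equation*}
which is non-increasing in $k$. The exact form of our bound is the following.
\begin{theorem}\label{thm.exact}
Suppose that $A\subset\Z_4^n$ is progression-free. Then
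\begin{equation*}
|A|\leq\max_{0\leq k\leq n}{M_n(k)W_n(k)}.
\end{equation*}
\end{theorem}
Passing from here to the statement in the introduction is a calculation.
\begin{proof}[Proof of Theorem \ref{thm.main} given Theorem \ref{thm.exact}]
The minimum defining $\kappa$ is attained at the positive root $\xi$ of $2\xi^3+\xi^2=1$. Thus $0.657<\xi<0.658$ and $\kappa=(1+\xi)(1+\xi^2)/\xi$. Fix $k$ and put $d:=n-k$. Lemma \ref{lem.binom} with $y=\xi$ gives
\begin{equation*}
M_n(k)\leq\sqrt{\frac{\pi}{8n\xi}}\cdot\frac{(1+\xi)^{n+1}}{(1-\xi)\xi^{k}}.
\end{equation*}
The quantity $\xi^{-2\lfloor d/2\rfloor}+\xi^{-2\lfloor(d-1)/2\rfloor}$ equals $(1+\xi^2)\xi^{-d}$ when $d$ is even and $2\xi^{1-d}$ when $d$ is odd, so it is always at most $(1+\xi^2)\xi^{-d}$. Two applications of Lemma \ref{lem.binom} with $y=\xi^2$ therefore give
\begin{equation*}
W_n(k)\leq\sqrt{\frac{\pi}{8n\xi^2}}\cdot\frac{(1+\xi^2)^{n+2}}{(1-\xi^2)\xi^{n-k}}.
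\end{equation*}
On multiplying these estimates the dependence on $k$ cancels and we are left with
\begin{equation*}
M_n(k)W_n(k)\leq\frac{\pi(1+\xi^2)^2}{8\xi^{3/2}(1-\xi)^2}\cdot\frac{\kappa^n}{n}.
\end{equation*}
By our bounds on $\xi$ the first fraction on the right is less than $12.95$.
\end{proof}

\section{Outline of the proof}\label{sec.out}

To see where the gain is made it helps to put the argument of Croot, Lev and Pach in the language of separators. Nothing in this section is used later.

The fibres of $A$ are indexed by a set $S\subset H$, and each of them can be translated to a subset $A_h$ of $H$. That $A$ is progression-free means that $h+A_h+A_h$ meets $S$ only in $h$, so any function which is supported on this set and is $1$ at $h$ is a separator for $h$. The key lemma of \cite{CLP}, in dual form, says that when $A_h$ is large there is such a function of small degree. Quantitatively, $|A_h|\leq W_n(d_S(h))$, and so
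\begin{equation}\label{eqn.levels}
|A|\leq\sum_{k=0}^n{|\{h\in S:d_S(h)=k\}|\cdot W_n(k)}.
\end{equation}
Inserting (\ref{eqn.trivial}) bounds this by $\sum_k{M_n(k)W_n(k)}$. The terms of this sum follow a bell curve of height about $\kappa^n/n$ and width about $\sqrt{n}$, which gives $|A|=O(\kappa^n/\sqrt{n})$. No more can be had from (\ref{eqn.trivial}) and (\ref{eqn.levels}), since the former allows $\binom{n}{k}$ points of degree $k$ for every $k$.

In fact the different degrees compete with one another. The ratio $\dim\cP_k|_X/M_n(k)$ is a kind of density of a set $X$, as seen by polynomials of degree $k$, and it has two properties.
\begin{enumerate}
\item It falls by exactly $1/M_n(k)$ when we delete from $X$ a point having a separator of degree at most $k$.
\item It does not rise when $k$ is increased.
\end{enumerate}
We delete the points of $S$ in order of degree, raising $k$ as we go. The density starts at no more than $1$ and cannot become negative, and this is Theorem \ref{thm.lym}. The effect on (\ref{eqn.levels}) is to replace the sum $\sum_k{M_n(k)W_n(k)}$ by its largest term.

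\section{Families}\label{sec.families}

Following Sanders \cite{San}, a \emph{family} on $H$ is a collection $\cA=(A_h)_{h\in H}$ of subsets of $H$. Its \emph{support} is $S:=\{h\in H:A_h\neq\emptyset\}$ and its \emph{size} is $|\cA|:=\sum_h{|A_h|}$. We say that $\cA$ is \emph{progression-free} if
\begin{equation*}
(h+A_h+A_h)\cap S=\{h\} \textrm{ for all } h\in S.
\end{equation*}

Given $A\subset\Z_4^n$ we take $H:=\{0,2\}^n$, which is both the image and the kernel of the map $x\mapsto 2x$. For each $h\in H$ we fix $t_h\in\Z_4^n$ with $2t_h=h$ and put $A_h:=\{a\in H:t_h+a\in A\}$. We call $\cA=(A_h)_{h\in H}$ the family \emph{associated} to $A$. Its non-empty members are translates of the fibres of $A$, and $|\cA|=|A|$. The next observation underlies each of \cite{San}, \cite{CLP} and \cite{EP}.
\begin{lemma}\label{lem.family}
Suppose that $A\subset\Z_4^n$ is progression-free. Then so is the associated family.
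\end{lemma}
\begin{proof}
Let $h\in S$. Certainly $h\in h+A_h+A_h$. Conversely, suppose that $a,a'\in A_h$ and $h':=h+a+a'$ lies in $S$. Then $x:=t_h+a$ and $z:=t_h+a'$ belong to $A$, and there is some $y\in A$ with $2y=h'$. Since $x+z=h'=2y$ we must have $x=z$, whence $a=a'$ and $h'=h$.
\end{proof}

\section{Density decrements}\label{sec.dec}

This section contains the proof of Theorem \ref{thm.lym}. For $X\subset H$ and an integer $k\geq 0$ we define
\begin{equation*}
\rho_k(X):=\frac{\dim\cP_k|_X}{M_n(k)}\in[0,1].
\end{equation*}
The two lemmas below are the two properties listed in \S\ref{sec.out}.
\begin{lemma}\label{lem.decrement}
Suppose that $Y\subset X\subset H$, $k\geq 0$, and $d_X(h)\leq k$ for all $h\in Y$. Then
\begin{equation*}
\rho_k(X\setminus Y)=\rho_k(X)-|Y|/M_n(k).
\end{equation*}
\end{lemma}
\begin{proof}
Restriction maps $\cP_k|_X$ onto $\cP_k|_{X\setminus Y}$. The kernel consists of functions supported on $Y$, and by hypothesis it contains the indicator function of every point of $Y$. It therefore has dimension $|Y|$.
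\end{proof}
The second lemma combines the method of standard monomials with the local LYM inequality, and we claim no novelty for it. It contains the estimate $\rho_k(X)\geq|X|/2^n$ of Nie and Wang \cite{NW}, since $\rho_n(X)=|X|/2^n$.
\begin{lemma}\label{lem.monotone}
Suppose that $X\subset H$ and $k\geq 0$. Then $\rho_{k+1}(X)\leq\rho_k(X)$.
\end{lemma}
\begin{proof}
There is equality when $k\geq n$, so assume that $k<n$. Give $I\subset[n]$ the weight $\omega(I):=\sum_{i\in I}{(2^{n+1}+2^i)}$. Distinct sets have distinct weights, and $\omega(I)<\omega(J)$ whenever $|I|<|J|$. Call $I$ \emph{redundant} if, as a function on $X$, the monomial $x^I$ is a linear combination of monomials $x^J$ with $\omega(J)<\omega(I)$, and \emph{standard} otherwise. For each $r$ the sets of size at most $r$ form an initial segment in the order of weight, so the monomials of the standard sets among them are a basis for $\cP_r|_X$. Writing $s_j$ for the number of standard sets of size $j$, we conclude that
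\begin{equation}\label{eqn.ratio}
\rho_r(X)=\frac{s_0+\dots+s_r}{\binom{n}{0}+\dots+\binom{n}{r}} \textrm{ for } 0\leq r\leq n.
\end{equation}

Suppose that $I$ is redundant and $i\notin I$. Multiplying the relation for $x^I$ by $x_i$ expresses $x^{I\cup\{i\}}$, on $X$, in terms of monomials $x^{J\cup\{i\}}$ with
\begin{equation*}
\omega(J\cup\{i\})\leq\omega(J)+\omega(\{i\})<\omega(I)+\omega(\{i\})=\omega(I\cup\{i\}).
\end{equation*}
Thus $I\cup\{i\}$ is redundant too, and it follows that every subset of a standard set is standard. Counting pairs $I\subset I'$ of standard sets of sizes $j$ and $j+1$ now gives $(j+1)s_{j+1}\leq(n-j)s_j$, which says that the sequence $s_j/\binom{n}{j}$ is non-increasing.

By (\ref{eqn.ratio}), $\rho_k(X)$ is a weighted average of the terms of this sequence with $j\leq k$, so it is at least $s_{k+1}/\binom{n}{k+1}$. Finally, $\rho_{k+1}(X)$ is a weighted average of $\rho_k(X)$ and $s_{k+1}/\binom{n}{k+1}$, and the lemma follows.
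\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lym}]
Put $X_k:=\{h\in S:d_S(h)\geq k\}$ and $Y_k:=X_k\setminus X_{k+1}$. A separator for $h$ in $S$ is also a separator for $h$ in any subset of $S$ containing $h$, so $d_{X_k}(h)\leq k$ for all $h\in Y_k$. Lemma \ref{lem.monotone} followed by Lemma \ref{lem.decrement} then gives
\begin{equation*}
\rho_{k+1}(X_{k+1})\leq\rho_k(X_{k+1})=\rho_k(X_k)-|Y_k|/M_n(k).
\end{equation*}
Summing over $0\leq k\leq n$ we get
\begin{equation*}
\sum_{h\in S}{\frac{1}{M_n(d_S(h))}}=\sum_{k=0}^n{\frac{|Y_k|}{M_n(k)}}\leq\rho_0(X_0)-\rho_{n+1}(X_{n+1})\leq 1,
\end{equation*}
as required.
\end{proof}

\section{Large fibres}\label{sec.fibres}

For a non-empty set $B\subset H$ let $\delta(B)$ be the least degree of a function $Q:H\rightarrow\F_2$ which is supported on $B+B$ and has $Q(0)=1$. The indicator function of $\{0\}$ qualifies, so $0\leq\delta(B)\leq n$.

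The next proposition is a dual form of \cite[Lemma 1]{CLP}. The proof we give, by subspaces of the group algebra, follows the approach of Petrov \cite{Pet} and of Petrov and Pohoata \cite{PP}.
\begin{proposition}\label{prop.fibre}
Suppose that $B\subset H$ is non-empty. Then $|B|\leq W_n(\delta(B))$.
\end{proposition}
\begin{proof}
Write $k:=\delta(B)$, $r:=\lfloor(n-k)/2\rfloor$ and $s:=\lfloor(n-k-1)/2\rfloor$, so that $r+s=n-k-1$. Suppose, for a contradiction, that $|B|>M_n(r)+M_n(s)$.

Among the functions supported on $B$, let $U$ be the space of those orthogonal to $\cP_r$ and $U'$ the space of those orthogonal to $\cP_s$. Then
\begin{equation*}
\dim U+\dim U'\geq 2|B|-M_n(r)-M_n(s)>|B|.
\end{equation*}
The form $\langle\cdot,\cdot\rangle$ is non-degenerate on the functions supported on $B$, so the annihilator of $U$ in this space has dimension $|B|-\dim U$ and cannot contain $U'$. Choose $f\in U$ and $g\in U'$ with $\langle f,g\rangle=1$, and put $Q:=f\ast g$. This function is supported on $B+B$ and $Q(0)=\langle f,g\rangle=1$.

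Suppose that $|I|\leq r+s+1$. Then
\begin{equation*}
\langle Q,x^I\rangle=\sum_{u,v\in H}{f(u)g(v)\prod_{i\in I}{(u_i+v_i)}}=\sum_{J\subset I}{\langle f,x^J\rangle\langle g,x^{I\setminus J}\rangle}.
\end{equation*}
In each term either $|J|\leq r$ or $|I\setminus J|\leq s$, so every term vanishes. Lemma \ref{lem.dual} now gives $\deg Q\leq n-r-s-2=k-1$, contrary to the definition of $k$.
\end{proof}

\section{Proof of Theorem \ref{thm.exact}}\label{sec.end}

We combine the work of the last three sections in a form general enough to serve in \S\ref{sec.structured} as well.
\begin{proposition}\label{prop.general}
Suppose that $\cA$ is a progression-free family on $H$ with support $S$, and that $w:\{0,\dots,n\}\rightarrow[0,\infty)$ is a non-increasing function with $|A_h|\leq w(\delta(A_h))$ for all $h\in S$. Then
\begin{equation*}
|\cA|\leq\max_{0\leq k\leq n}{M_n(k)w(k)}.
\end{equation*}
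\end{proposition}
\begin{proof}
Let $h\in S$ and let $Q$ be a function of degree $\delta(A_h)$ which is supported on $A_h+A_h$ and has $Q(0)=1$. The translate $x\mapsto Q(x+h)$ has the same degree, is $1$ at $h$, and is supported on $h+A_h+A_h$. Since $\cA$ is progression-free it is a separator for $h$ in $S$. Hence $d_S(h)\leq\delta(A_h)$, and so $|A_h|\leq w(d_S(h))$. It follows that
\begin{equation*}
|\cA|\leq\sum_{h\in S}{w(d_S(h))}\leq\left(\max_{0\leq k\leq n}{M_n(k)w(k)}\right)\sum_{h\in S}{\frac{1}{M_n(d_S(h))}},
\end{equation*}
and the last sum is at most $1$ by Theorem \ref{thm.lym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
The family associated to $A$ has size $|A|$ and is progression-free by Lemma \ref{lem.family}. By Proposition \ref{prop.fibre} we may apply Proposition \ref{prop.general} to it with $w=W_n$.
\end{proof}

\section{Families with structured fibres}\label{sec.structured}

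When a set is close to a coset there is a much better bound than that of Proposition \ref{prop.fibre}. We begin with exact cosets.
\begin{proof}[Proof of Theorem \ref{thm.cosets}]
Let $\cA$ be the associated family and suppose that $A_h$ is a coset of a subspace $V$ of codimension $c$. Then $A_h+A_h=V$, and the indicator function of $V$ is a product of $c$ affine functions. Hence $\delta(A_h)\leq c$ and $|A_h|=2^{n-c}\leq 2^{n-\delta(A_h)}$. By Lemma \ref{lem.family} and Proposition \ref{prop.general} there is some $k$ with
\begin{equation*}
|A|\leq M_n(k)2^{n-k}=\sum_{i=0}^k{2^{i-k}\binom{n}{i}2^{n-i}}<2\max_{0\leq i\leq n}{\binom{n}{i}2^{n-i}}.
\end{equation*}
The right hand side is $O(3^n/\sqrt{n})$ by Stirling's formula.
\end{proof}
For sets of small doubling we use the following result.
\begin{theorem}[{\cite[Theorem 1.2]{GGMT}}]\label{thm.pfr}
Suppose that $B\subset H$ is non-empty and $|B+B|\leq K|B|$. Then there is a subspace $V\leq H$ with $|V|\leq|B|$ such that $B$ is covered by at most $2K^{12}$ cosets of $V$.
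\end{theorem}
The point is that Proposition \ref{prop.fibre} loses very little when it is applied inside $V$.
\begin{lemma}\label{lem.doubling}
Suppose that $B\subset H$ is non-empty and $|B+B|\leq K|B|$, and put $L:=2K^{12}$. Then
\begin{equation*}
|B|\leq L\,2^{\sqrt{2n\log 2L}}\,2^{n-\delta(B)}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $V$ be given by Theorem \ref{thm.pfr} and write $m:=\dim V$, so that $2^m\leq|B|\leq L2^m$. By averaging there is some $t\in H$ such that $B':=(B+t)\cap V$ has $|B'|\geq|B|/L\geq 2^m/L$. Let $\ell$ be the value of $\delta(B')$ computed in the space $V$. If $m=0$ then $\ell=0$. Otherwise Proposition \ref{prop.fibre} in $V$, together with Hoeffding's inequality for the binomial distribution, gives
\begin{equation*}
2^m/L\leq W_m(\ell)\leq 2M_m((m-\ell)/2)\leq 2^{m+1}\exp(-\ell^2/2m).
\end{equation*}
In either case $\ell\leq\sqrt{2n\log 2L}$.

Choose coordinates in which $V=\{x:x_{m+1}=\dots=x_n=0\}$, and let $Q'$ be a function on $V$ of degree $\ell$ which is supported on $B'+B'$ and has $Q'(0)=1$. The function $Q'(x_1,\dots,x_m)\prod_{i>m}{(1+x_i)}$ on $H$ is $1$ at $0$ and is supported on $B'+B'\subset B+B$. Thus $\delta(B)\leq\ell+n-m$, and so $|B|\leq L2^m\leq L2^{\ell}2^{n-\delta(B)}$.
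\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.doubling}]
The hypothesis always holds with $K=2^n$, so we may assume that $K\leq 2^n$. Put $L:=2K^{12}$. Since
\begin{equation*}
M_n(k)2^{n-k}\leq\sum_{i=0}^n{\binom{n}{i}2^{n-i}}=3^n
\end{equation*}
for every $k$, Lemmas \ref{lem.family} and \ref{lem.doubling} and Proposition \ref{prop.general} give $|A|\leq L2^{\sqrt{2n\log 2L}}3^n$. It remains to note that $\log 2L=O(\log 2K)$, and that this is $O(\sqrt{n\log 2K})$ because $K\leq 2^n$.
\end{proof}

\section{Concluding remarks}\label{sec.remarks}

Each step in the proof of Theorem \ref{thm.main} is sharp up to a constant factor. Taking $k$ to be the integer nearest to $n\xi/(1+\xi)$ and using Stirling's formula, one sees that the maximum in Theorem \ref{thm.exact} has order $\kappa^n/n$.

For the other two steps, note that a non-zero element of $\cP_r$ cannot vanish on a Hamming ball of radius $r$: translate the centre to $0$ and evaluate at the indicator vector of a minimal monomial. If $S$ is a ball of radius $k$ it follows that $\dim\cP_k|_S=M_n(k)=|S|$. Every point of $S$ then has a separator of degree at most $k$, and there is equality in Theorem \ref{thm.lym}. If $B$ is a ball of radius $j<n/2$ then the complement of $B+B$ is a ball of radius $n-2j-1$. Hence $\delta(B)\geq n-2j$ and $W_n(\delta(B))\leq 2|B|$, so Proposition \ref{prop.fibre} loses at most a factor of $2$.

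Any improvement in the order of magnitude must therefore use more about a fibre than the degree of the separator it provides. There is reason to expect that this is possible, because the two examples above cannot be combined. Suppose that the support of a progression-free family is a ball about $0$. If $h$ is a point of it of weight $i$, then the $i$-dimensional subspace of vectors supported within $h$ lies in the ball and contains $h$. Thus $A_h$ meets each coset of this subspace at most once, so $|A_h|\leq 2^{n-i}$ and the family has size at most $3^n$. This is consistent with the following conjecture from \cite{EP}.
\begin{conjecture}[Elsholtz-Pach]
Suppose that $A\subset\Z_4^n$ is progression-free. Then $|A|\leq(3+o(1))^n$.
\end{conjecture}
Theorem \ref{thm.doubling} proves the conjecture when the fibres have doubling $2^{o(n)}$. For general fibres we do not know how to replace $\kappa$ by any smaller number.

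\end{document}
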